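\documentclass[aps,prd]{revtex4}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\bv}{\mathsf{e}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\begin{document}

\title{Electromagnetic couplings and the softest Compton amplitude of massive
particles of any spin in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
From (i) Poincar\'e covariance and locality, (ii) electromagnetic gauge
invariance, and (iii) unitarity of the poles, we find the slowest possible
high-energy growth of the tree-level Compton amplitude of a massive charged
particle. The dimension $D\geq4$, the spin, the multipole moments and the
contact terms are arbitrary, and any finite set of further particles may be
exchanged. At fixed angle the answer is exactly $E^{2\ell-2}$. Here
$\ell=\lambda_1+|\lambda_2|$ for a nontrivial little-group representation of
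highest weight $\lambda$ in $D\geq5$, $\ell=\lceil j\rceil$ for spin $j>0$ in
$D=4$, and $\ell=1$ for a scalar. The bound is reached by adding neutral
particles only. Scalars, spinors and vectors alone admit growth slower than
$E^2$, and their couplings are then unique. The known value $g=2$ for a vector
is the case $\ell=1$ of the rule $g=2/\ell$, which the softest amplitude obeys
for every spinning particle in $D\geq5$ and for every integer spin $j\geq1$ in
$D=4$. In the latter case we obtain all multipoles in closed form. In
particular, $\mu=e/m$ and $Q=(j-2)e/m^2$.
\end{abstract}
\maketitle

\section{Introduction}

Massive charged particles of high spin occur in hadron physics, in theories
with extra dimensions and in string theory. Beyond four dimensions they
include $p$-forms and tensors of mixed symmetry. Since their dynamics is
often unknown, it is useful to learn which of their electromagnetic
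properties follow from general principles. The traditional probe is Compton
scattering at high energy. Weinberg \cite{Weinberg} argued for the
gyromagnetic ratio $g=2$ at any spin from the forward amplitude, and Ferrara,
Porrati and Telegdi \cite{FPT} did so from a constraint on the current.
Napsuciale, Rodr\'{\i}guez, Delgado-Acosta and Kirchbach \cite{NRDK} studied a
family of vector Lagrangians in $D=4$ with a free $g$ and a free electric
dipole parameter $\xi$. They showed that the total cross section stays finite
only for $g=2$ and $\xi=0$.

For spins $j\leq1$ in four dimensions the situation is well understood. Tree
unitarity selects the couplings of gauge theory \cite{CLT,JKZ}, and contact
terms cannot remove the growth caused by anomalous multipoles \cite{AF}. For
higher spins, attention has centered on the minimal vertex of Arkani-Hamed,
Huang and Huang \cite{AHH}, which has $g=2$. Local Compton amplitudes for this
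vertex were built in refs.~\cite{CHKL,CJP,Cangemi}, and ref.~\cite{CHKL}
noticed that it need not give the softest amplitude. Porrati and Rahman
\cite{PR} argued that a particle of spin $j$ coupled to the photon alone has a
cutoff of at most $me^{-1/(2j-1)}$. Bonifacio, Hinterbichler and Rosen
\cite{BH,BHR} minimized the growth of massive spin-2 self-scattering over all
on-shell vertices, with additional scalars and vectors allowed. The value
$g=2$ is also known to have exceptions. Kaluza--Klein states have $g=1$
\cite{Hosoya}, and tensors of mixed symmetry have several independent magnetic
couplings \cite{MTV}.

These works leave open how soft the Compton amplitude can be when the spin,
the couplings and the rest of the spectrum are all unrestricted, and which
couplings reach that limit. Here we settle this question at tree level for
every massive representation in every dimension $D\geq4$.

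Section II describes the general photon vertex, assigns to it an integer
degree, and finds the least degree compatible with a nonzero charge. Section
III shows that the degree determines the best possible growth of the Compton
amplitude. Section IV discusses how the magnetic moment is shared among the
indices of the field, and Section V contains the conclusions. One auxiliary
construction is given in the Appendix.

\section{Description of charged particles of arbitrary spin}

\subsection{General remarks on massive representations}

Let $X$ be a particle of mass $m>0$ and charge $e\neq0$ whose spin states form
an irreducible representation $R$ of the little group $\mathrm{Spin}(D-1)$. We
label $R$ by its spin $j$ if $D=4$, and by its highest weight
$(\lambda_1,\lambda_2,\dots)$ if $D\geq5$. For tensors the $|\lambda_i|$ are
the row lengths of the Young diagram. We put $\ell=1$ for a scalar, and
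otherwise
\begin{equation}
\ell=\lceil j\rceil\quad(D=4),\qquad
\ell=\lambda_1+|\lambda_2|\quad(D\geq5).
\label{level}
\end{equation}

By a tree amplitude for
$X(p)\gamma(k,\epsilon)\to X(p')\gamma(k',\epsilon')$ we mean a function $\M$
with the following properties.
\begin{enumerate}
\item[(i)] It is a covariant polynomial in the momenta, linear in each wave
function, divided by finitely many distinct factors $s-M^2$, $t-M^2$, $u-M^2$
with $M^2\geq0$. It is symmetric under the crossing
$(k,\epsilon)\leftrightarrow(-k',\epsilon')$.
\item[(ii)] It vanishes for $\epsilon=k$ and for $\epsilon'=k'$.
\item[(iii)] Each residue is a sum, over the positive-norm states of all
particles of that mass, of products of local Hermitian on-shell vertices.
\end{enumerate}
In the $s$ channel, with an overall constant absorbed into $\M$, the last
property reads
\begin{equation}
\M\simeq\frac{1}{M^2-s}\sum_{Y}\overline V_YV_Y .
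\label{fact}
\end{equation}
Here $V_Y$ describes $X\gamma\to Y$, and one of the particles $Y$ is $X$
itself. Hermiticity means that the emission vertex $\overline V_Y$ is the
adjoint of $V_Y$ when the two are evaluated at complex conjugate kinematic
data. We assume neither parity nor a bound on the number of derivatives. The
other particles may have any spin and may be massless.

The \emph{exponent} $N$ of $\M$ is the least number such that all polarization
amplitudes are $O(E^N)$, with $E\sim\sqrt s\to\infty$, on some interval of
scattering angles.

\begin{quote}
We shall prove that the least exponent of any tree amplitude is exactly
$N=2\ell-2$. We shall also derive the conditions that growth slower than
$E^{2\ell}$ imposes on the electromagnetic moments of $X$.
\end{quote}

\subsection{Covariant projectors and high-energy frames}

We set $m=1$ except in final results. We use the metric $(-+\cdots+)$ and an
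orthonormal basis $\bv_0,\dots,\bv_{D-1}$. For two vectors, $a\wedge b$
denotes the Lorentz generator $x\mapsto a(b\cdot x)-b(a\cdot x)$, taken in
whichever representation it acts. The spin operators are
$J_{ab}=-i\,\bv_a\wedge\bv_b$. We write $G=\mathrm{Spin}(D,\mathbb C)$, and
$K\subset G$ for the stabilizer of $\bv_0$. The notation $f\asymp h$ means
that $|f/h|$ stays between two positive constants.

Every nontrivial $R$ lies in a product of exactly $\ell$ vector and spinor
representations of the little group. For $D=4$ one takes $\lfloor j\rfloor$
vectors, and one spinor if $j$ is half-integer. For $D=5$, $\lambda$ is a sum
of $\lambda_1-|\lambda_2|$ vector weights and $2|\lambda_2|$ equal spinor
weights. For $D\geq6$ one expands $\lambda$ in fundamental weights. A vector
or spinor weight contributes one unit to $\ell$. A $p$-form weight with
$p\geq2$ contributes two units, and a $p$-form lies in a product of two
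spinors.

Replacing the factors by Lorentz vectors and Dirac spinors gives a field
representation
\begin{equation}
\Phi=\Phi_1\otimes\cdots\otimes\Phi_\ell\supset R,
\label{Phi}
\end{equation}
whose invariant Hermitian form is definite on $R$. For a scalar we take one
trivial factor. Let $\Pi_0$ be the orthogonal projector onto $R$.

A \emph{frame} at a complex momentum $p$, $p^2=-1$, is an element $L\in G$
with $L\bv_0=p$. The incoming and outgoing wave functions of $v\in R$ are $Lv$
and $v^\dagger\Pi_0L^{-1}$. The projector $\Pi(p)=L\Pi_0L^{-1}$ is a
polynomial in $p$, because the $K$-invariant regular functions on $G$ are the
polynomials on the mass shell $G/K$. For the same reason, the wave functions
of any other finite-component field carrying $R$ are related to these by
polynomial maps. The choice (\ref{Phi}) is therefore no restriction.

For a real spatial unit vector $z$, put $z_\pm=\bv_0\pm z$, and let $B_z(E)$
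be the boost with $z_\pm\mapsto E^{\pm1}z_\pm$. We call a family of frames
\emph{tame} if
\begin{equation}
L=\Lambda\,B_z(E)\,W,
\end{equation}
with $\Lambda\in G$ and $W\in K$ bounded as $E\to\infty$. This notion does not
depend on $z$. The usual helicity frames at energies $\asymp E$ are tame.

Two tame frames $L,L'$ at the same momentum differ by a bounded element of
$K$. To see this, drop the factors $W$. For spatial $x\perp z$ the vector $Lx$
is bounded, while $Lz=p-\Lambda z_-/E$, and likewise for $L'$. For every
spatial $x$, both $Lx$ and $L'x$ are $O(E)$ and orthogonal to $p$. Hence all
products $L'x'\cdot Lx$ are bounded. Thus $L'^{-1}L$ is bounded in
$SO(D-1,\mathbb C)$, and so also in its double cover $K$. It follows that
estimates of growth are the same in all tame frames. They are also unchanged
by bounded complex Lorentz transformations.

\subsection{General vertex for a particle in an electromagnetic background}

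The vertex for $X(p)\gamma(k,\epsilon)\to X(q)$, with $q=p+k$, is a covariant
polynomial $\V=\Pi(q)\V\,\Pi(p)$. It is linear in $\epsilon$, is evaluated on
$k^2=p\cdot k=\epsilon\cdot k=0$, and vanishes for $\epsilon=k$. The boost
$\exp(q\wedge k)$ takes $p$ to $q$. For $q=\bv_0$ we can therefore write
\begin{equation}
\V=\Gamma(\epsilon,k)\exp(\bv_0\wedge k),\qquad
\Gamma=e\,\epsilon^0+\Gamma_1+\Gamma_2+\cdots .
\label{multipoles}
\end{equation}
This is the multipole expansion. The operator $\Gamma_n$ acts on $R$ and has
degree $n$ in the spatial null vector $k$. The form of the first term follows
from gauge invariance and Schur's lemma. For spatial $\epsilon$ one has
$\Gamma_1=-ik_a\epsilon_b\,\mu_{ab}$, where the antisymmetric operator
$\mu_{ab}$ is the magnetic moment. If $\mu_{ab}=\frac{ge}{2}J_{ab}$, this
equals $\frac{ge}{2}\,\epsilon\wedge k$.

Put $\kappa=\bv_1+i\bv_2$, and let $z$ be a real unit vector in the span of
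$\bv_3,\dots,\bv_{D-1}$. We probe the vertex on the momenta
\begin{equation}
q=B_z(E)\bv_0,\qquad k=w\kappa,\qquad p=q-k,\qquad w=O(E),
\label{family}
\end{equation}
in the tame frames
\begin{equation}
L_q=B_z(E),\qquad
L_p=B_z(E)\exp(-z_-\wedge k)=\exp(-z_-\wedge k/E)\,B_z(E).
\label{frames3}
\end{equation}
Modulo $k$, the polarizations are spanned by $z_\pm$ and by the real unit
vectors $b$ orthogonal to $\bv_0,\bv_1,\bv_2$ and $z$. There is no $b$ for
$D=4$. Since $\bv_0\wedge k$ and $z\wedge k$ commute, the matrix
$V=\Pi_0L_q^{-1}\V L_p\Pi_0$ is given by
\begin{equation}
V(z_\mp)=E^{\pm1}P_{z_\mp}(w),\qquad V(b)=P_b(w),\qquad
P_\epsilon(w)\equiv\Gamma(\epsilon,w\kappa)\exp(w\,z\wedge\kappa).
\label{P}
\end{equation}
The $P_\epsilon$ are polynomials in $w$, because $z\wedge\kappa$ is nilpotent.
We define the \emph{degree} $d$ of the vertex as the least integer such that,
for all $z$ and $b$,
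\begin{equation}
\deg P_{z_-}\leq d-1,\qquad \deg P_b\leq d,\qquad \deg P_{z_+}\leq d+1 .
\label{degree}
\end{equation}
Then $V=O(E^d)$ on the momenta (\ref{family}), and for $w=E$ and a suitable
$z$ some matrix element is $\asymp E^d$.

Since $P_{z_-}(0)=e\neq0$, we have $d\geq1$. If $d=1$, then $P_{z_-}$ is
constant, so that
\begin{equation}
\Gamma(\bv_0-z,k)=e\exp(-z\wedge k).
\label{unique1}
\end{equation}
As $z$ varies, the vectors $\bv_0-z$ span all polarizations. Hence there is at
most one vertex of degree one with a given charge.

\subsection{Vertices of least degree}

\emph{The bound for $D\geq5$.} Let $R$ be nontrivial. We may assume
$\lambda_2\geq0$, after reversing $\bv_4$ if $D=5$. Put $\nu=\bv_3+i\bv_4$ and
$T=\frac12\,\nu\wedge\kappa$. Up to normalization, $T$ is the raising operator
of an $su(2)$ subalgebra whose Cartan generator is $\frac12(J_{12}+J_{34})$.
The highest-weight state $v_\lambda$ generates a multiplet $U\subset R$ of
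spin $\ell/2$ under this subalgebra. In particular $T^\ell\neq0$ on $U$.

For $|\tau|=1$ choose
\begin{equation}
z=\tfrac12(\tau\nu+\tau^{-1}\nu^*),\qquad
b=-\tfrac i2(\tau\nu-\tau^{-1}\nu^*).
\end{equation}
The $P_\epsilon$ become Laurent polynomials in $\tau$, and
eq.~(\ref{degree}) holds for each of their coefficients. The term of order
$w^n$ in $\exp(w\,z\wedge\kappa)$ has leading part $\tau^nT^n/n!$. The
operator $\Gamma$ contributes at most one power of $\tau$, and it does so only
from order $w$ onward. Writing $\Theta=\Gamma_1(\nu/2,\kappa)$, we find for
$n\geq1$ that the coefficients of $w^n\tau^n$ are
\begin{equation}
[w^n\tau^n]\,P_{z_-}=\frac{e\,T^n}{n!}-\frac{\Theta\,T^{n-1}}{(n-1)!},\qquad
[w^n\tau^n]\,P_b=-i\,\frac{\Theta\,T^{n-1}}{(n-1)!}.
\label{coeff}
\end{equation}
Both vanish for $n=d+1$. Hence $e\,T^{d+1}=0$, and therefore $d\geq\ell$.

If $d=\ell$, the first coefficient also vanishes for $n=\ell$, which gives
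\begin{equation}
\Theta\,T^{\ell-1}=\frac e\ell\,T^\ell .
\label{dipole}
\end{equation}
We define the gyromagnetic ratio of a general representation by
\begin{equation}
\langle v_\lambda|\mu_{12}+\mu_{34}|v_\lambda\rangle
=\frac{ge}{2m}\,\langle v_\lambda|J_{12}+J_{34}|v_\lambda\rangle
=\frac{ge\ell}{2m}.
\label{gdef}
\end{equation}
This is the usual $g$ whenever $\mu_{ab}\propto J_{ab}$. By the Wigner--Eckart
theorem for the above $su(2)$, the block of $\Theta$ within $U$ is
$\frac{ge}2T$. Equation~(\ref{dipole}) then yields
\begin{equation}
g=\frac2\ell .
\label{g}
\end{equation}

\emph{The bound for $D=4$.} Here $z=\pm\bv_3$. The operator
$y=w\,\bv_3\wedge\kappa=\mathbf k\cdot\mathbf J$ is a multiple of the raising
operator. It annihilates $k$ and changes $\bv_0\pm\bv_3$ only by multiples of
$k$, so it commutes with $\Gamma(\bv_0\pm\bv_3,k)$. An operator that commutes
with the raising operator of an irreducible representation is a polynomial in
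it. Together with covariance under $J_{12}$, this gives
\begin{equation}
\Gamma(\bv_0\pm\bv_3,k)=e\,f_\pm(y),\qquad f_\pm(0)=1,
\end{equation}
where $f_\pm$ are polynomials defined modulo $y^{2j+1}$.

Let $p_\pm(y)$ be the Taylor polynomials of $f_+(y)\exp(\pm y)$ through order
$2j$. The conditions (\ref{degree}) for $z=\pm\bv_3$ require
$\deg p_\pm\leq d\pm1$. By construction,
\begin{equation}
\exp(2y)\,p_-(y)-p_+(y)=O(y^{2j+1}).
\label{pade}
\end{equation}
This is the classical Pad\'e problem for the exponential \cite{Baker}.
Differentiating $d+2$ times removes $p_+$ and leaves
\begin{equation}
(\partial_y+2)^{d+2}\,p_-=O(y^{2j-1-d}).
\label{pade2}
\end{equation}
The left side is a nonzero polynomial of degree at most $d-1$, since
$\partial_y+2$ is invertible on polynomials. Thus $2j-1-d\leq d-1$, which
means $d\geq\lceil j\rceil$.

If $j$ is a positive integer and $d=j$, the left side of eq.~(\ref{pade2}) is
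a multiple of $y^{j-1}$. Then
$p_-\propto(1+\partial_y/2)^{-j-2}y^{j-1}$, and $p_-(0)=1$ fixes the constant.
The same argument applies to $f_-$ with $y\to-y$. Therefore
\begin{equation}
f_+(y)=f_-(-y)=\exp(y)\sum_{n=0}^{j-1}\binom{j-1}{n}
\frac{(2j-n)!}{(2j)!}\,(-2y)^n
=1+\frac yj+\frac{(2-j)\,y^2}{2j(2j-1)}+\cdots .
\label{f}
\end{equation}
It follows that $\Gamma(\bv_0,k)$ is even in $k$ and $\Gamma(\bv_3,k)$ is odd.
All odd electric and even magnetic multipoles, which are the CP-violating
ones, therefore vanish. The linear term of $\Gamma(\bv_3,k)$ is $ge\,y/2$, and
the quadratic term of $\Gamma(\bv_0,k)$ is $-Q\,y^2/[2j(2j-1)]$, where $Q$ is
the electric quadrupole moment. Hence
\begin{equation}
g=\frac2j,\qquad \mu=\frac em,\qquad Q=\frac{(j-2)\,e}{m^2}.
\label{moments}
\end{equation}

\emph{Existence.} In any dimension, consider the vertex
\begin{equation}
\V=e\,\Pi(q)\Big[-\epsilon\cdot q+\sum_{i=1}^{\ell}c_i\,
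(\epsilon\wedge k)_i\Big]\Pi(p),
\label{optimal}
\end{equation}
where $(\epsilon\wedge k)_i$ acts on the factor $\Phi_i$. It is local and
gauge invariant, and it is Hermitian for real $c_i$. Put
$A_i=(z_-\wedge k)_i$. On vectors and on spinors one has
\begin{equation}
A_i^2=0,\qquad (b\wedge k)_i\,A_i=0,
\label{nil}
\end{equation}
because $k$ and $z_-$ are null and $k$, $z_-$, $b$ are mutually orthogonal.
From eqs.~(\ref{frames3}) and (\ref{P}),
\begin{equation}
P_\epsilon=e\,\Pi_0\Big[\epsilon^0+\sum_ic_i(\epsilon\wedge k)_i\Big]
\prod_{i=1}^\ell(1-A_i)\;\Pi_0 .
\end{equation}
This has degree at most $\ell+1$ in $w$. For $\epsilon=b$ and $\epsilon=z_-$,
the term of order $\ell+1$ vanishes by eq.~(\ref{nil}). For $\epsilon=z_-$,
the term of order $\ell$ is
\begin{equation}
(-1)^\ell e\,\Big(1-\sum_ic_i\Big)\,\Pi_0A_1\cdots A_\ell\,\Pi_0 .
\end{equation}
Thus $d\leq\ell+1$ for all $c_i$, and $d\leq\ell$ if
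\begin{equation}
\sum_{i=1}^\ell c_i=1 .
\label{partition}
\end{equation}
In every dimension, the least degree of a vertex with $e\neq0$ is therefore
exactly $\ell$.

\section{Compton scattering off a target of arbitrary spin}

\subsection{Growth at complex momenta}

Put $l_\pm=\bv_0\pm\bv_1$. Every configuration with $t\neq0$ can be brought by
an element of $G$ to the Breit form
\begin{equation}
k=\omega l_+,\qquad k'=\omega l_-,\qquad
p=\alpha l_++\beta l_-+r,\qquad p'=\beta l_++\alpha l_-+r .
\label{breit}
\end{equation}
Here $r$ lies in the transverse space spanned by $\bv_2,\dots,\bv_{D-1}$, and
\begin{equation}
\omega=\beta-\alpha,\quad 4\alpha\beta=1+r^2,\quad
s-1=4\beta\omega,\quad u-1=-4\alpha\omega,\quad t=-4\omega^2 .
\label{invariants}
\end{equation}
We use constant transverse photon polarizations and the frames
\begin{equation}
L=\exp\Big(\frac{l_-\wedge r}{2\alpha}\Big)B_{\bv_1}(2\alpha),\qquad
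L'=\exp\Big(\frac{l_+\wedge r}{2\alpha}\Big)B_{\bv_1}\Big(\frac1{2\alpha}\Big)
\label{frames4}
\end{equation}
at $p$ and $p'$. They are tame when $\alpha\asymp E$ and $r=O(E)$.

Let $\M$ be a covariant gauge-invariant polynomial divided by $n$ factors of
the kind listed in (i). For later use we allow repeated factors. In the frames
(\ref{frames4}) its numerator is a polynomial in $r$, $\alpha$ and $1/\alpha$,
and $\alpha$ and $r$ are independent variables. (For fermions, the square
roots of $\alpha$ in the two frames combine to integer powers.)

For real $\alpha_0$ and $r_0$ with $0<2\alpha_0<|r_0|$, the ray
$(\alpha,r)=E(\alpha_0,r_0)$ describes physical scattering, with
$-t/s\to1-4\alpha_0^2/r_0^2$. If $\M=O(E^N)$ on an interval of angles, the
numerator is $O(E^{N+2n})$ on an open set of such rays. It then has no
monomial of total degree above $N+2n$. In particular, the exponent is an
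integer and does not depend on the interval.

Now take complex momenta of size $O(E)$ with $s,t,u\asymp E^2$. The pairs
$(k/\omega,k'/\omega)$ lie in a compact subset of the $G$-orbit of
$(l_+,l_-)$, so a bounded transformation leads to the form (\ref{breit}).
There $r=O(E)$ and $\alpha=(1-u)/4\omega\asymp E$. Hence the frames
(\ref{frames4}) are tame and the numerator is again $O(E^{N+2n})$. In any tame
frames, and for bounded polarizations, we conclude that
\begin{equation}
\M=O(E^N)\quad\text{for all complex momenta of size }O(E)
\text{ with }s,t,u\asymp E^2 .
\label{complex}
\end{equation}

\subsection{The unitarity bound}

We start from the momenta (\ref{family}) with $w=E$, and shift both photons
along a null direction, as in on-shell recursion \cite{BCFW}. With
$c=(s-1)/2E$, let
\begin{equation}
p=B_z(E)\bv_0-E\kappa,\qquad p'=p^*,\qquad
k=E\kappa+c\,z_-,\qquad k'=E\kappa^*+c\,z_- .
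\end{equation}
All four momenta are on shell, and
\begin{equation}
p+k=p'+k'=\frac E2\,z_++\frac s{2E}\,z_-,\qquad t=4E^2,\qquad u=2-4E^2-s .
\end{equation}
For $\epsilon$ we take one of $z_-$, $b$ and $z_++c\kappa^*/E$. For
$\epsilon'$ we take the same vector with $\kappa^*$ replaced by $\kappa$. We
use the frame $L_p$ of eq.~(\ref{frames3}) at $p$, its complex conjugate at
$p'$, and the same state $v\in R$ on both sides.

At fixed $E$ the amplitude is a rational function $\M(s)$. For large $E$, its
only poles in the disk $|s|\leq E^2$ are the $s$-channel ones. At each of them
the intermediate momentum is real and of positive energy, and the final data
are the conjugates of the initial data. By eq.~(\ref{fact}), all residues
therefore have the same sign. On the boundary circle eq.~(\ref{complex})
applies. Hence
\begin{equation}
\|Vv\|^2\leq\sum_Y\|V_Yv\|^2
=-\frac1{2\pi i}\oint_{|s|=E^2}\M(s)\,ds=O(E^{N+2}).
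\label{contour}
\end{equation}
The left side is the contribution of $X$ at $s=1$, where $c=0$, so $V$ is the
matrix (\ref{P}). For suitable $z$, $\epsilon$ and $v$ we have
$\|Vv\|\asymp E^d$. Whatever the other particles and the contact terms are, it
follows that
\begin{equation}
N\geq2d-2 .
\label{lower}
\end{equation}

\subsection{Saturation of the bound}

We now take any Hermitian vertex of degree $d$ and construct a tree amplitude
with $N=2d-2$. We first continue the residue away from the pole without
increasing its growth. This produces a multiple pole at $t=0$, which we then
replace by simple poles due to neutral particles.

\emph{Continuation of the residue.} In the variables (\ref{breit}), the pole
at $s=1$ lies at $\beta=0$. There $r^2=-1$, $\omega=-\alpha$ and $p+k=r$. In
the frames (\ref{frames4}), the residue $\rho=\overline VV$ has a unique
finite expansion
\begin{equation}
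\rho=\sum_{n,h}\alpha^n\,Y_{nh}(r),
\label{harmonic}
\end{equation}
where $Y_{nh}$ is a matrix of homogeneous harmonic polynomials of degree $h$
in $r$. We claim that $Y_{nh}=0$ for $n+h>2d$.

Take $\alpha=E\alpha_0$ with $\alpha_0\neq0$ imaginary, and
\begin{equation}
r=-\tfrac i2(E+E^{-1})\,\bv_2+\tfrac12(E-E^{-1})\,z .
\end{equation}
The fixed complex Lorentz transformation $\bv_0\mapsto i\bv_2$,
$\bv_2\mapsto i\bv_0$ sends $r$ to $B_z(E)\bv_0$, $k$ to $\omega\kappa$, and
$k'$ to $(\omega\kappa)^*$. The two vertices are thus evaluated on the momenta
(\ref{family}) and on their conjugates. All frames are tame, so
$\rho=O(E^{2d})$.

Suppose the largest value of $n+h$ in eq.~(\ref{harmonic}) exceeded $2d$. The
terms with this value would satisfy
$\sum\alpha_0^n\,Y_{nh}\big((z-i\bv_2)/2\big)=0$ for every such $\alpha_0$, so
each of them would vanish separately. Every transverse null vector is a
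multiple of a rotated copy of $\pm\bv_3-i\bv_2$. By rotational covariance,
these $Y_{nh}$ would vanish on the whole cone $r^2=0$. They would then be both
harmonic and divisible by $r^2$, and hence zero. This proves the claim.

Let $\tilde\rho$ be the right side of eq.~(\ref{harmonic}) for unrestricted
$r$. In the frames (\ref{frames4}), define
\begin{equation}
\M_s=\Big(\frac{\alpha}{\alpha-\beta}\Big)^{n_0}\frac{\tilde\rho}{1-s}.
\label{Ms}
\end{equation}
The prefactor equals one on the pole and is bounded at fixed angle. Thus
$\M_s$ has the required residue and is $O(E^{2d-2})$. We choose the integer
$n_0$ large enough to cancel all negative powers of $\alpha$ in
$L'\tilde\rho\,\Pi_0L^{-1}$. With the wave functions stripped off,
$(1-s)\M_s$ is then a polynomial in $\alpha$, $\beta$, $r$ and $1/\omega$.

\emph{Covariance.} The form (\ref{breit}) is unique up to the subgroup
$H\subset G$ that sends $(l_+,l_-)$ to $\sigma(l_+,l_-)$, with $\sigma=\pm1$.
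An element of $H$ acts as
$(\alpha,\beta,r)\mapsto(\sigma\alpha,\sigma\beta,Or)$, where $O$ is a
transverse rotation. It maps the frames (\ref{frames4}) to those at the image
point, up to constant elements of $K$. Covariance under $H$ is therefore a
linear relation with constant coefficients between $\rho(\sigma\alpha,Or)$ and
$\rho(\alpha,r)$. Since the expansion (\ref{harmonic}) is unique, the relation
holds term by term. Hence $\M_s$ is $H$-covariant.

Let $\mathcal S$ be the smooth variety $4\alpha\beta=1+r^2$, $\omega\neq0$.
The variety of all configurations with $t\neq0$ is $G\times_H\mathcal S$.
Thus an $H$-covariant regular function on $\mathcal S$ extends uniquely to a
covariant polynomial in the momenta divided by a power of $t$. We apply this
to $(1-s)\M_s$. The result is gauge invariant, since only the transverse parts
of the polarizations enter.

Let $\M_u$ be the crossed image of $\M_s$. By eq.~(\ref{complex}) it is also
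$O(E^{2d-2})$. The sum
\begin{equation}
\M_0=\M_s+\M_u=O(E^{2d-2})
\end{equation}
has the correct poles at $s=1$ and $u=1$. Its only other singularity is a pole
of finite order at $t=0$.

\emph{Removal of the pole at $t=0$.} The Appendix constructs an amplitude
$\M_{\rm loc}$ that obeys (i) and (ii), has the same residues at $s=1$ and
$u=1$, and has no other pole. Its growth is not controlled. On $\mathcal S$
the functions $s-1$ and $u-1$ have simple and disjoint zeros, so
$\M_0-\M_{\rm loc}$ is regular there. Hence, for some $n\geq1$,
\begin{equation}
\M_0=\M_{\rm loc}+\frac{C}{t^{\,n}},
\end{equation}
where $C$ is a covariant, gauge-invariant and crossing-symmetric polynomial.

Choose $I\geq n$ distinct masses $M_i>2$. The Vandermonde system
$\sum_i\eta_iM_i^{2a}=\delta_{a,n-1}$, $0\leq a<I$, has a real solution
$\eta_i$. For this solution
$\sum_i\eta_i/(t-M_i^2)=t^{-n}+O(t^{-I-1})$. Therefore
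\begin{equation}
\M_1\equiv\M_{\rm loc}+\sum_{i=1}^I\frac{\eta_i\,C}{t-M_i^2}
=\M_0+C\;O(t^{-I-1}).
\end{equation}
Since $C$ does not depend on $I$, we have $\M_1=O(E^{2d-2})$ once $I$ is large
enough.

Let $\M_1^\ddagger$ be obtained from $\M_1$ by interchanging the initial and
final data, conjugating them, and taking the adjoint. This operation preserves
(i), (ii) and the growth. It also preserves the residues at $s=1$ and $u=1$,
because the vertex is Hermitian. Our amplitude is
\begin{equation}
\M=\tfrac12\big(\M_1+\M_1^\ddagger\big).
\label{final}
\end{equation}

\emph{Factorization of the new poles.} At $t=M_i^2$, go to the rest frame of
$k-k'$. There $C$ is a rotation-invariant element of the tensor product of two
spaces of polynomials of bounded degree. One consists of gauge-invariant,
crossing-symmetric polynomials in the photon variables. The other consists of
polynomials in the variables of the two massive legs. Both spaces are
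finite-dimensional representations of the little group, and they are
completely reducible. Hence
\begin{equation}
C\big|_{t=M_i^2}=\sum_a\mathcal G_a(\gamma\gamma)\cdot\mathcal H_a(\overline XX)
\end{equation}
is a finite sum, in which $\mathcal G_a$ and $\mathcal H_a$ transform in
mutually dual irreducible tensor representations.

Extended covariantly, $\mathcal G_a$ and $\mathcal H_a$ are local vertices for
a neutral boson $Z_a$ of mass $M_i$. We give $Z_a$ positive norm and a distinct
antiparticle, and choose its couplings to be
$Z_a^\dagger\cdot\mathcal G_a+Z_a\cdot\mathcal H_a+\text{h.c.}$ The exchange
of these particles and their antiparticles gives a residue proportional to
$C+C^\ddagger$. Any real coefficient, of either sign, can be absorbed into
$\mathcal H_a$. Thus the amplitude (\ref{final}) obeys (iii), and it saturates
eq.~(\ref{lower}).

Combining this with Section II D, we arrive at our main result.

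\begin{quote}
For a given photon vertex of degree $d$, the least exponent of the tree
Compton amplitude is $2d-2$. The least exponent over all vertices with
$e\neq0$ is $2\ell-2$. No finite set of additional particles can lower these
values, and finitely many neutral massive bosons suffice to reach them.

If the amplitude grows more slowly than $E^{2\ell}$, then $d=\ell$. For
$D\geq5$ and nontrivial $R$ this forces $g=2/\ell$, with $g$ defined by
eq.~(\ref{gdef}). For $D=4$ and integer $j\geq1$ it fixes all multipoles to
the values (\ref{f}). For $\ell=1$ it fixes the whole vertex in every
dimension.
\end{quote}

The representations with $\ell=1$ are the scalar, the spinors and the vector.
Their unique vertices (\ref{unique1}) are those of scalar electrodynamics, of
the Dirac theory and of the $W$ boson. In every other case, and for every
other coupling, the amplitude grows at least as $E^2$.

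In four dimensions $d\sigma/d\Omega\propto|\M|^2/s$, so the total cross
section is at least of order $E^{2N-2}$. The requirement of ref.~\cite{NRDK}
that it stay finite gives $N\leq1$, and hence $d=1$. For a vector,
eq.~(\ref{f}) then reproduces $g=2$, $\xi=0$ and $Q=-e/m^2$. This conclusion
holds for all multipoles and contact terms, for any finite spectrum, and for
any field representation. It covers the $(1,0)\oplus(0,1)$ and $(1,1)$ fields
mentioned at the end of ref.~\cite{NRDK}.

\section{Partition of the magnetic moment among the vector and spinor indices}

The vertex (\ref{optimal}) explains the value $g=2/\ell$. Each factor of
$\Phi$ carries its own gyromagnetic ratio $g_i=2c_i$. The rule $g=2$ would
assign the value two to every factor. The softest growth is obtained instead
from eq.~(\ref{partition}), in which the value two is shared among them,
\begin{equation}
g_1+\cdots+g_\ell=2 .
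\end{equation}
The two prescriptions agree only for $\ell=1$. Equal shares give
$\mu_{ab}=\frac{e}{\ell m}J_{ab}$. Some examples are collected in
Table~\ref{table}.

\begin{table}[h]
\caption{Least exponent of the Compton amplitude, and the gyromagnetic ratio
needed to reach it.}
\label{table}
\begin{tabular}{lccc}
\hline\hline
Particle & $\ell$ & $N$ & $g$\\
\hline
spinor or vector & 1 & 0 & 2\\
$p$-form, $2\leq p\leq(D-1)/2$ & 2 & 2 & 1\\
vector-spinor, $D\geq5$ & 2 & 2 & 1\\
tensor with rows $(2,1)$, $D\geq5$ & 3 & 4 & $2/3$\\
symmetric tensor of rank $j\geq1$ & $\;j\;$ & $\;2j-2\;$ & $\;2/j\;$\\
\hline\hline
\end{tabular}
\end{table}

For $\ell=2$ the optimal value is the Kaluza--Klein one, $g=1$ \cite{Hosoya}.
With two factors, eq.~(\ref{optimal}) has the double-copy form through which
Marotta, Taronna and Verma \cite{MTV} explain this value for closed-string
states. Here $g=1$ follows from growth slower than $E^4$, with no reference to
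extra dimensions.

Whenever $g=2/\ell$ is required, any other real value of $g$ costs exactly two
powers of the energy. Such a vertex has $d\geq\ell+1$, while
eq.~(\ref{optimal}) with $c_i=g/2$ has $d\leq\ell+1$. The least exponent for
that $g$ is therefore $2\ell$.

The half-integer spins $j\geq3/2$ in $D=4$ are the only spinning particles for
which $g$ remains free. If the spinor factor has weight $c_1$ in
eq.~(\ref{optimal}), the state of highest spin projection has magnetic moment
$(1-c_1/2)\,e/m$. Equation~(\ref{partition}) can be met for any $c_1$.

The minimal vertex of ref.~\cite{AHH} corresponds to $f_\pm=\exp(\pm y)$. For
it $p_-=1$ and $\deg p_+=2j$, so $d=2j-1$ when $j\geq1$. Its Compton amplitude
grows at least as $E^{4j-4}$, whatever finite set of particles is added. This
applies in particular to the electromagnetic amplitudes built on it in
refs.~\cite{CHKL,CJP,Cangemi}. For every $j\geq2$ the amplitude (\ref{final})
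built on an optimal vertex is strictly softer, and for integer spin the
exponent is halved. There is no conflict with refs.~\cite{Weinberg,FPT}. Their
conditions concern the forward amplitude and the off-shell current, and
neither is imposed here.

\section{Conclusions and perspectives}

We have found the best fixed-angle behavior of tree-level Compton scattering
for every massive charged particle in $D\geq4$. Positivity of the $s$-channel
residues bounds the exponent from below by $2d-2$, where $d$ is the degree of
the photon vertex. Neutral $t$-channel exchanges are subject to no sign
condition, and they allow this bound to be reached. A nonzero charge requires
$d\geq\ell$, and the vertex (\ref{optimal}) attains $d=\ell$. The value $g=2$
found for vectors in ref.~\cite{NRDK} is thus the first member of the series
$g=2/\ell$. For integer spins in four dimensions, the quantity common to all
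optimal couplings is the magnetic moment $e/m$.

Our results concern the Compton amplitude alone, at tree level and with a
finite spectrum. Other processes, such as $XX\to XX$ or the scattering of the
added neutral particles, may grow faster. We therefore make no claim to raise
the cutoff of the full theory estimated in ref.~\cite{PR}. If the spectrum is
restricted to $X$ and the photon, the bound (\ref{lower}) still holds but need
not be reached. We have not tried to minimize the number or the spins of the
neutral particles, and it would be interesting to find the smallest set that
suffices for a given representation.

\appendix
\section{A local amplitude for a given vertex}

We construct the amplitude $\M_{\rm loc}$ used in Section III C. The idea is
to let all components of $\Phi$ propagate with unit mass, and to arrange that
those outside $R$ decouple on shell. Define
\begin{equation}
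\widehat\V=\V-e\,\epsilon\cdot q\,\big(1-\Pi(q)\big)\big(1-\Pi(p)\big),\qquad
\widehat\V+e\,\epsilon\cdot q=\epsilon^\mu X_\mu(p,k).
\end{equation}
On shell $\widehat\V$ is gauge invariant, and
\begin{equation}
\widehat\V\,\Pi(p)=\Pi(q)\,\widehat\V=\V .
\label{block}
\end{equation}
At $k=0$ we have $\V=-e\,\epsilon\cdot p\;\Pi(p)$, so the polynomial $X_\mu$
vanishes there.

We first express $\epsilon\cdot X$ through
$F^{\mu\nu}=k^\mu\epsilon^\nu-k^\nu\epsilon^\mu$, working modulo $p^2+1$. By
gauge invariance, $k\cdot X$ vanishes on the variety $k^2=p\cdot k=0$, whose
ideal is generated by these two functions. Hence
$k\cdot X=k^2S+(p\cdot k)\,k^\nu S_\nu$ for some polynomials $S$ and $S_\nu$.
Here we used that $k\cdot X$ is at least quadratic in $k$.

The vector $X_\mu-k_\mu S-p_\mu k^\nu S_\nu$ is orthogonal to $k$ for all $k$.
By exactness of the Koszul complex it equals $k^\nu S_{\nu\mu}$, with an
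antisymmetric polynomial $S_{\nu\mu}$. On shell $\epsilon\cdot k=0$ and
$(\epsilon\cdot p)k^\nu=F^{\nu\mu}p_\mu$. Therefore
\begin{equation}
\widehat\V=-e\,\epsilon\cdot q+F^{\mu\nu}\Omega_{\mu\nu}(p,k)
\end{equation}
on shell, for some polynomial matrix $\Omega_{\mu\nu}$. Averaging over the
compact form of $G$ makes $\Omega_{\mu\nu}$ covariant.

Now consider, for a $\Phi$-valued field, the wave operator
\begin{equation}
\tfrac12\,(1-D^\mu D_\mu)+F^{\mu\nu}\Omega_{\mu\nu},\qquad
D_\mu=\partial_\mu-ieA_\mu .
\end{equation}
In the second term, $F^{\mu\nu}$ stands for
$-i(\partial^\mu A^\nu-\partial^\nu A^\mu)$, and $k$ stands for $-i\partial$
acting on $F$. The momentum $p$ stands for $-iD$ acting on the field, in
symmetric order. This operator is local and gauge covariant. Its free
propagator is a multiple of the identity, and its on-shell one-photon vertex
is $\widehat\V$.

The two-photon tree amplitude of this operator is consequently gauge invariant
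and crossing symmetric, and it has simple poles at $s=1$ and $u=1$ only. We
evaluate it between the wave functions of $R$. By eq.~(\ref{block}), only the
states of $R$ contribute to the residues, and they do so with the vertex $\V$.
Normalized as in eq.~(\ref{fact}), this amplitude is $\M_{\rm loc}$.

\end{document}
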